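\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{{\sf wt}}

\title{Least-Range Eigenmaps of Projective Spaces via Codes over GF(4)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the problem, going back to do Carmo and Wallach, of finding the smallest sphere into which a space can be mapped by Laplace eigenfunctions of a given eigenvalue. For the first eigenvalue of the complex and quaternionic projective spaces the order of growth is determined: it is the power $3/2$ of the dimension. For $\mathbb{C}P^{n-1}$, at least $(n+1)(\sqrt{4n+9}-3)/2$ eigenfunctions are needed, and $(n+1)(\sqrt{n}-1)$ suffice when $n$ is a power of $4$. The maps are built from Pauli matrices, chosen by moving the problem to vectors over $\mathbb{F}_4$. They also give quadratic eigenmaps of $S^{m-1}$ with at most $5m^{3/2}$ components. For spheres no matching lower bound is proved.
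\end{abstract}

\section{Introduction}
Consider real quadratic forms $f_1,\dots,f_N$ on $\mathbb{R}^m$, each of trace zero, that satisfy
\begin{equation}\label{main}
f_1(x)^2+\dots+f_N(x)^2=|x|^4 .
\end{equation}
The forms are spherical harmonics of degree $2$, and $(f_1,\dots,f_N)$ is a harmonic map $S^{m-1}\to S^{N-1}$. A map into a sphere whose components are Laplace eigenfunctions with a common eigenvalue is called an \emph{eigenmap} \cite{EeL}. We call $N$ its \emph{range}.

Let $\mathbb{K}$ be $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$, of real dimension $d$, and let $\mathbb{R}^m=\mathbb{K}^n$, so that $m=dn$. The traceless quadratic forms that are invariant under the unit scalars of $\mathbb{K}$ make up the first nontrivial eigenspace of the projective space $\mathbb{K}P^{n-1}$. Thus the invariant solutions of \eqref{main} are the eigenmaps of $\mathbb{K}P^{n-1}$ for its first eigenvalue. Let $\nu_{\mathbb{K}}(n)$ be their least range. An orthonormal basis of the eigenspace gives the \emph{standard} eigenmap, whose range is of order $n^2$.

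In \cite{DoW}, do Carmo and Wallach parametrized the minimal isometric immersions of spheres into spheres by a convex body, and raised the problem of how small the target can be. The parametrization was carried over to eigenmaps in \cite{ToD} and to projective spaces in \cite{Ura}. It does not reveal the least range, which is the least rank of a matrix in the convex body. This problem has been studied mostly for spheres \cite{GaT}, \cite{Tot1}, \cite{HMX}, \cite{Tot2}.

The lower bounds for \eqref{main} known to us are linear in $m$ \cite{Woo}, \cite{Yiu}, \cite{HMX}. On the other side, the Hopf construction applied to Hurwitz-Radon matrices gives a range of order $m^2/\log m$ for spheres. The subquadratic sum-of-squares formulas of \cite{Hru} do not help, because they need non-real coefficients. To our knowledge, the order of growth of $\nu_{\mathbb{K}}(n)$ was not known for any $\mathbb{K}$.

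In \cite{PrR}, following \cite{CRSS}, Prasad and Rajan labelled tensor products of Pauli matrices by vectors over $\mathbb{F}_4$. Hurwitz-Radon orthogonality then becomes a parity condition on Hamming weights, and the design of space-time codes becomes the choice of a set of vectors. We apply this idea to \eqref{main}. The difference is that we do not ask for the parity condition pair by pair. We ask that the resulting signs add up correctly over the whole set.

The results obtained are the following.
\begin{itemize}
\item For $\mathbb{K}=\mathbb{C}$ and $\mathbb{K}=\mathbb{H}$, the least range $\nu_{\mathbb{K}}(n)$ is of exact order $n^{3/2}$ (Theorem~\ref{Order}).
\item The constant in the lower bound is sharp. For $n=4^e$,
\begin{equation*}
\frac{\sqrt{4n+9}-3}{2}\le\frac{\nu_{\mathbb{C}}(n)}{n+1}\le\sqrt n-1 ,
\end{equation*}
and the two ends differ by less than $1/2$ (Theorems~\ref{Lower} and~\ref{Pauli}).
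\item For every $p\ge2$, the sphere $S^{m-1}$ has an eigenmap of degree $p$ and range at most $5m^{p-1/2}$ (Corollary~\ref{Spheres}).
\item The least size of a tight $2$-fusion frame in $\mathbb{C}^n$ is asymptotic to $n^{3/2}$ for $n=4^e$ (Corollary~\ref{Fusion}).
\end{itemize}

Two ideas come from finite geometry. Our set of vectors is the cone over an elliptic quadric. It is a classical two-weight set \cite{CaK}, and it is an $m$-ovoid of a binary symplectic space by field reduction \cite{Kel}. Our lower bound is numerically the bound of Bamberg, Kelly, Law and Penttila \cite{BKLP} for such $m$-ovoids, which comes from counting triangles in a strongly regular graph. We show that it holds for arbitrary Hermitian matrices, where no graph is available.

Section~\ref{Prelim} rewrites \eqref{main} as an identity between linear maps on matrices. Section~\ref{LowerSec} contains the lower bound. The Pauli eigenmaps are constructed in Section~\ref{PauliSec} and extended to all dimensions in Section~\ref{AllSec}. Section~\ref{Disc} states what remains open.

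\noindent
{\bf Notation:} $A^H$ is the conjugate-transpose of $A$, and $\otimes$ is the Kronecker product. The trace of a matrix or of a linear map is $\tr$, and $\Tr$ is the trace from a finite field to $\mathbb{F}_2$. We write $\mathbb{F}_4=\{0,1,\omega,\omega^2\}$. The Hamming weight is $\wt$, and ${\bf 1}\{\cdot\}$ is the indicator function. Throughout, $n\ge2$.

\section{Preliminaries}\label{Prelim}

\begin{definition}
A \emph{$\mathbb{K}$-design} of size $N$ on $\mathbb{K}^n$ is a list of $N$ traceless real quadratic forms that are invariant under the unit scalars of $\mathbb{K}$ and satisfy \eqref{main}.
\end{definition}

Thus $\nu_{\mathbb{K}}(n)$ is the least size of a $\mathbb{K}$-design on $\mathbb{K}^n$. Restriction of scalars gives
\begin{equation}\label{scalars}
\nu_{\mathbb{R}}(2n)\le\nu_{\mathbb{C}}(n),\qquad \nu_{\mathbb{C}}(2n)\le\nu_{\mathbb{H}}(n).
\end{equation}
For $\mathbb{K}=\mathbb{C}$ the forms are $f_a(x)=x^HA_ax$, with $A_a$ Hermitian and traceless.

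Given Hermitian $n\times n$ matrices $A_1,\dots,A_N$, define two linear maps on $\mathbb{C}^{n\times n}$ by
\begin{equation*}
G(Y)=\sum_a\tr(A_aY)A_a,\qquad \Phi(Y)=\sum_aA_aYA_a .
\end{equation*}

\begin{proposition}\label{Criterion}
The identity $\sum_a(x^HA_ax)^2=|x|^4$ holds for all $x\in\mathbb{C}^n$ if and only if
\begin{equation}\label{GPhi}
G(Y)+\Phi(Y)=\tr(Y)I+Y\quad\textrm{for all }Y.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Suppose \eqref{GPhi} holds. Put $Y=xx^H$, and multiply by $x^H$ on the left and by $x$ on the right. This gives $2\sum_a(x^HA_ax)^2=2|x|^4$.

Conversely, suppose the identity holds, and let
\begin{equation*}
M=\sum_aA_a\otimes A_a-I\otimes I .
\end{equation*}
Then $(x\otimes x)^HM(x\otimes x)$ is the zero polynomial in $x$ and $\bar x$. Comparing coefficients shows that the compression of $M$ to the symmetric tensors is zero.

Let $F$ be the swap of the two tensor factors. Since $M$ commutes with $F$, we get $M(I+F)={\bf 0}$. Multiply this on the left by $Y\otimes I$ and take the trace over the first factor. This partial trace sends $B\otimes C$ to $\tr(B)C$ and $(B\otimes C)F$ to $CB$. The result is \eqref{GPhi}.
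\end{IEEEproof}

\section{On the Least Range}\label{LowerSec}

If a design is small, then $G$ has small rank and therefore large eigenvalues. By \eqref{GPhi} these become large negative eigenvalues of $\Phi$. They are limited by the fact that every power of $\Phi$ has nonnegative trace.

\begin{theorem}\label{Lower}
For every $n\ge2$,
\begin{equation*}
\nu_{\mathbb{C}}(n)\ge(n+1)\,\frac{\sqrt{4n+9}-3}{2}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Let $A_1,\dots,A_N$ be the matrices of a $\mathbb{C}$-design. The map $G$ is positive semidefinite for the trace inner product and has rank at most $N$. Since the $A_a$ are traceless, $G(I)={\bf 0}$ and $G$ preserves the space of traceless matrices. Let $\gamma_1,\dots,\gamma_{n^2-1}\ge0$ be its eigenvalues on that space. At most $N$ of them are nonzero. By \eqref{GPhi}, the eigenvalues of $\Phi$ are
\begin{equation}\label{spec}
n+1,\quad 1-\gamma_1,\ \dots,\ 1-\gamma_{n^2-1}.
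\end{equation}

For any matrix $B$, the linear map $Y\mapsto BYB^H$ has trace $|\tr B|^2$. Hence
\begin{align*}
\tr\,\Phi&=\sum_a|\tr A_a|^2=0,\\
\tr\,\Phi^3&=\sum_{a,b,c}|\tr(A_aA_bA_c)|^2\ge0 .
\end{align*}
Substituting \eqref{spec} in the first relation gives
\begin{equation}\label{first}
\sum_j\gamma_j=n(n+1).
\end{equation}
Substituting it in the second gives
\begin{align}
\sum_j\gamma_j(\gamma_j^2-3\gamma_j+3)&\le(n+1)^3+n^2-1\nonumber\\
&=n(n+1)(n+3).\label{third}
\end{align}

By \eqref{first}, the numbers $w_j=\gamma_j/(n(n+1))$ form a probability vector. Put $t=\sum_jw_j\gamma_j$. Since $\sum_jw_j\gamma_j^2\ge t^2$, inequality \eqref{third} yields $t^2-3t\le n$. Thus
\begin{equation*}
t\le\frac{3+\sqrt{4n+9}}{2}.
\end{equation*}
Finally, the Cauchy-Schwarz inequality over the nonzero $\gamma_j$ gives
\begin{equation*}
N\ge\frac{(\sum_j\gamma_j)^2}{\sum_j\gamma_j^2}=\frac{n(n+1)}{t}\ge\frac{2n(n+1)}{3+\sqrt{4n+9}} .
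\end{equation*}
The last expression equals the stated bound.
\end{IEEEproof}

\section{Eigenmaps via Codes over $\mathbb{F}_4$}\label{PauliSec}

In this section the $A_a$ are taken to be Pauli matrices. Both $G$ and $\Phi$ are then diagonal in the Pauli basis, and \eqref{GPhi} becomes a condition on a set of vectors over $\mathbb{F}_4$.

Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and put
\begin{equation*}
\sigma_0=I_2,\quad\sigma_1=X,\quad\sigma_\omega=Z,\quad\sigma_{\omega^2}=iXZ .
\end{equation*}
For $\xi\in\mathbb{F}_4^k$ let $\sigma_\xi=\sigma_{\xi_1}\otimes\dots\otimes\sigma_{\xi_k}$. These matrices are Hermitian, square to $I$ and form a basis of $\mathbb{C}^{2^k\times2^k}$. The product $\sigma_\xi\sigma_\eta$ is a scalar multiple of $\sigma_{\xi+\eta}$, and $\tr(\sigma_\xi\sigma_\eta)=2^k{\bf 1}\{\xi=\eta\}$. Define
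\begin{equation*}
\beta(\xi,\eta)=\wt(\xi)+\wt(\eta)+\wt(\xi+\eta)\bmod 2 .
\end{equation*}
The next statement is the weight criterion of \cite{PrR}, written for Hermitian representatives.

\begin{proposition}[\cite{PrR}]\label{Parity}
For all $\xi,\eta\in\mathbb{F}_4^k$,
\begin{equation*}
\sigma_\xi\sigma_\eta=(-1)^{\beta(\xi,\eta)}\sigma_\eta\sigma_\xi .
\end{equation*}
\end{proposition}
\begin{IEEEproof}
The $j$th factors anticommute exactly when $\xi_j$, $\eta_j$ and $\xi_j+\eta_j$ are all nonzero. Such a coordinate contributes $3$ to the sum of the three weights. Any other coordinate contributes $0$ or $2$.
\end{IEEEproof}

\begin{proposition}\label{Transfer}
Let $n=2^k$, $\mathcal{S}\subseteq\mathbb{F}_4^k\setminus\{0\}$ and $c>0$. Suppose $|\mathcal{S}|=c(n+1)$ and, for all $\eta\ne0$,
\begin{equation}\label{signs}
\sum_{\xi\in\mathcal{S}}(-1)^{\beta(\xi,\eta)}=c-n\,{\bf 1}\{\eta\in\mathcal{S}\}.
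\end{equation}
Then the matrices $\sigma_\xi/\sqrt c$, $\xi\in\mathcal{S}$, give a $\mathbb{C}$-design.
\end{proposition}
\begin{IEEEproof}
The matrices are traceless, so it is enough to check \eqref{GPhi} for $Y=\sigma_\eta$. We have
\begin{equation*}
G(\sigma_\eta)=\frac nc\,{\bf 1}\{\eta\in\mathcal{S}\}\,\sigma_\eta ,
\end{equation*}
and by Proposition~\ref{Parity},
\begin{equation*}
\Phi(\sigma_\eta)=\frac1c\sum_{\xi\in\mathcal{S}}(-1)^{\beta(\xi,\eta)}\sigma_\eta .
\end{equation*}
For $\eta\ne0$ these add up to $\sigma_\eta$. For $\eta=0$ they add up to $(n+1)I$. Both values agree with \eqref{GPhi}.
\end{IEEEproof}

\subsection{The quaternionic structure}
Let $J$ be the antilinear isometry of $\mathbb{C}^{2^k}$ given by
\begin{equation*}
Jx=(ZX\otimes I_2\otimes\dots\otimes I_2)\,\bar x .
\end{equation*}
Then $J^2=-I$, so $i$ and $J$ make $\mathbb{C}^{2^k}$ a vector space over $\mathbb{H}$. Checking one factor at a time gives
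\begin{equation}\label{Jsign}
J\sigma_\xi J^{-1}=(-1)^{\theta(\xi)}\sigma_\xi ,
\end{equation}
where
\begin{equation*}
\theta(\xi)={\bf 1}\{\xi_1\ne0\}+\sum_{j\ge2}{\bf 1}\{\xi_j=\omega^2\}\bmod 2 .
\end{equation*}
If $\xi_j=a+b\omega$ with $a,b\in\mathbb{F}_2$, then ${\bf 1}\{\xi_j=\omega^2\}=ab$ and ${\bf 1}\{\xi_j\ne0\}=ab+a+b$ in $\mathbb{F}_2$. So $\theta$ differs from $\wt$ modulo $2$ by a linear function. It is therefore a quadratic form over $\mathbb{F}_2$ with the nondegenerate polar form $\beta$. Summing one coordinate at a time gives
\begin{equation}\label{thetasum}
\sum_\xi(-1)^{\theta(\xi)}=(-2)\cdot2^{k-1}=-2^k .
\end{equation}

\subsection{The set of vectors}
Let $q=2^e$ with $e\ge1$, and let $k=2e$. Consider the $\mathbb{F}_q$-space $V=\mathbb{F}_q\times\mathbb{F}_q\times\mathbb{F}_{q^2}$ with the quadratic form
\begin{equation*}
Q(a,b,u)=ab+u^{q+1}.
\end{equation*}
Its polar form
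\begin{equation*}
B\big((a,b,u),(a',b',u')\big)=ab'+a'b+u(u')^q+u^qu'
\end{equation*}
is nondegenerate. Put $\chi(t)=(-1)^{\Tr\,t}$ for $t\in\mathbb{F}_q$, and
\begin{equation*}
\mathcal{S}=\{v\in V\setminus\{0\}\mid Q(v)=0\}.
\end{equation*}

\begin{proposition}\label{Sums}
For $t\in\mathbb{F}_q\setminus\{0\}$ we have $\sum_{v\in V}\chi(tQ(v))=-q^2$. Further, $|\mathcal{S}|=(q-1)(q^2+1)$, and for all $w\ne0$,
\begin{equation*}
\sum_{v\in\mathcal{S}}\chi(B(v,w))=q-1-q^2\,{\bf 1}\{w\in\mathcal{S}\}.
\end{equation*}
\end{proposition}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

A nondegenerate quadratic form over $\mathbb{F}_2$ in a given even dimension is determined up to isometry by its Arf invariant, that is, by the sign of its character sum. The forms $\Tr\,Q$ on $V$ and $\theta$ on $\mathbb{F}_4^k$ both have dimension $4e$ over $\mathbb{F}_2$. By Proposition~\ref{Sums} and \eqref{thetasum}, both have character sum $-q^2$. We may therefore identify $V$ with $\mathbb{F}_4^k$ by an $\mathbb{F}_2$-linear map so that
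\begin{equation}\label{ident}
\theta=\Tr\,Q,\qquad\beta=\Tr\,B .
\end{equation}

\begin{theorem}\label{Pauli}
Let $q=2^e$, $e\ge1$. For all $x\in\mathbb{C}^{q^2}$,
\begin{equation}\label{identity}
\sum_{v\in\mathcal{S}}(x^H\sigma_vx)^2=(q-1)|x|^4 .
\end{equation}
The forms $x^H\sigma_vx/\sqrt{q-1}$, $v\in\mathcal{S}$, make up an $\mathbb{H}$-design. Consequently
\begin{equation*}
\nu_{\mathbb{C}}(q^2)\le\nu_{\mathbb{H}}(q^2/2)\le(q-1)(q^2+1).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
By \eqref{ident} and Proposition~\ref{Sums}, the hypothesis of Proposition~\ref{Transfer} holds with $n=q^2$ and $c=q-1$. This proves \eqref{identity}.

Every $v\in\mathcal{S}$ has $\theta(v)=\Tr\,Q(v)=0$, so $\sigma_v$ commutes with $J$ by \eqref{Jsign}. The unit quaternions thus act by isometries that commute with $\sigma_v$, and they preserve the form $x^H\sigma_vx$. The first inequality is \eqref{scalars}.
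\end{IEEEproof}

\subsection{Example: the twistor fibration}
For $q=2$ the set $\mathcal{S}$ consists of the five nonzero zeros of $\theta$,
\begin{equation*}
[0,1],\ [0,\omega],\ [1,\omega^2],\ [\omega,\omega^2],\ [\omega^2,\omega^2].
\end{equation*}
The five matrices anticommute in pairs, and the eigenmap is the twistor fibration $\mathbb{C}P^3\to\mathbb{H}P^1=S^4$. Theorem~\ref{Lower} holds with equality, so $\nu_{\mathbb{C}}(4)=5$.

For $q>2$ the matrices no longer anticommute in pairs, since $\mathcal{S}$ contains the nonzero vectors of $\mathbb{F}_q$-lines and $B$ vanishes on such a line. The first new case is an eigenmap $\mathbb{C}P^{15}\to S^{50}$.

\section{Eigenmaps in Arbitrary Dimension}\label{AllSec}

A design restricted to a subspace still satisfies \eqref{main}, but its forms need not remain traceless. We first find subspaces on which they do, and then fill the gaps between their dimensions.

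\subsection{Restriction}

\begin{proposition}\label{Restrict}
Let $q=2^e$ and $1\le j\le2q/d$. Then
\begin{equation*}
\nu_{\mathbb{K}}(jq)\le(q-1)(q^2+1).
\end{equation*}
\end{proposition}
\begin{IEEEproof}
Let $L=\{(a,0,0)\mid a\in\mathbb{F}_q\}$, with an $\mathbb{F}_2$-basis $l_1,\dots,l_e$. Both $Q$ and $B$ vanish on $L$. Hence the $\sigma_{l_r}$ commute with each other and with $J$. For $\epsilon\in\{\pm1\}^e$ let $E_\epsilon$ be their joint eigenspace, which is the image of the projection
\begin{equation*}
\prod_{r=1}^e\tfrac12(I+\epsilon_r\sigma_{l_r}).
\end{equation*}
This projection has trace $q$. So the $q$ spaces $E_\epsilon$ are mutually orthogonal $\mathbb{K}$-subspaces, each of dimension $2q/d$ over $\mathbb{K}$. Choose a $\mathbb{K}$-subspace $U_\epsilon\subseteq E_\epsilon$ of dimension $j$ for each $\epsilon$, and let $U=\bigoplus_\epsilon U_\epsilon$. We show that $x^H\sigma_vx$ is traceless on $U$ for each $v\in\mathcal{S}$.

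Suppose $v\in L$. Then $\sigma_v$ is, up to sign, a nonempty product of distinct $\sigma_{l_r}$. It acts as $+1$ on half of the spaces $E_\epsilon$ and as $-1$ on the other half. The $U_\epsilon$ have equal dimensions, so the trace is zero.

Suppose $v=(a,b,u)\notin L$. Then $b\ne0$, because $b=0$ and $Q(v)=0$ would force $u=0$. The functional $(a',0,0)\mapsto\Tr(a'b)$ is nonzero on $L$, so $\sigma_v$ anticommutes with some $\sigma_{l_r}$. It therefore maps each $E_\epsilon$ to a different joint eigenspace. The form vanishes on every $U_\epsilon$, and again the trace is zero.

Thus the design of Theorem~\ref{Pauli} restricts to a $\mathbb{K}$-design on $U$.
\end{IEEEproof}

\subsection{Extension}
The following step is a variant of the Hopf construction. Constructions of a similar kind for spheres appear in \cite{GaT}.

\begin{proposition}\label{Extend}
For $1\le r\le n$,
\begin{equation*}
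\nu_{\mathbb{K}}(n+r)\le\nu_{\mathbb{K}}(n)+dnr+1 .
\end{equation*}
\end{proposition}
\begin{IEEEproof}
Let $(f_a)$ be a design on $\mathbb{K}^n$, with scalars acting on the right, and put $s=r/n$. For $(x,y)\in\mathbb{K}^n\oplus\mathbb{K}^r$ take the forms
\begin{equation*}
\sqrt{1-s^2}\,f_a(x),\qquad s|x|^2-|y|^2,
\end{equation*}
together with the $dnr$ real components of the products $\sqrt{2+2s}\;x_j\bar y_l$. All these forms are traceless and invariant. Their squares add up to
\begin{equation*}
(1-s^2)|x|^4+(s|x|^2-|y|^2)^2+(2+2s)|x|^2|y|^2,
\end{equation*}
which is $(|x|^2+|y|^2)^2$.
\end{IEEEproof}

\subsection{The order of growth}

\begin{theorem}\label{Order}
For $\mathbb{K}=\mathbb{R},\mathbb{C},\mathbb{H}$ and every $n\ge2$,
\begin{equation*}
\nu_{\mathbb{K}}(n)\le5(dn)^{3/2}.
\end{equation*}
For $\mathbb{K}=\mathbb{C},\mathbb{H}$ we have $\nu_{\mathbb{K}}(n)=\Theta(n^{3/2})$, and
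\begin{equation*}
\liminf_{n\to\infty}\frac{\nu_{\mathbb{C}}(n)}{n^{3/2}}=\liminf_{n\to\infty}\frac{\nu_{\mathbb{H}}(n)}{(2n)^{3/2}}=1 .
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Let $m=dn$. If $m\le32$, the standard eigenmap has range less than $m(m+1)/2$, and this is at most $5m^{3/2}$.

Let $m>32$, and let $q$ be the least power of $2$ with $2q^2\ge m$. Then $q\ge8$ and $q^2<2m$, so that $n\ge m/4>q^2/8\ge q$. Write $n=jq+r$ with $0\le r<q$. We have $1\le j\le2q/d$. Apply Proposition~\ref{Restrict}, followed by Proposition~\ref{Extend} if $r>0$. This gives
\begin{align*}
\nu_{\mathbb{K}}(n)&\le(q-1)(q^2+1)+d\,jq\,r+1\\
&\le q^3+mq\le3\sqrt2\,m^{3/2}.
\end{align*}

Theorem~\ref{Lower} and \eqref{scalars} give the lower bounds, and show that both lower limits are at least $1$. Theorem~\ref{Pauli} shows that both are at most $1$.
\end{IEEEproof}

\subsection{Spheres}
The next result uses the degree raising operator of Toth \cite{Tot2}. The verification is included.

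\begin{corollary}\label{Spheres}
For all $m,p\ge2$ there is an eigenmap of $S^{m-1}$ by spherical harmonics of degree $p$ with range at most $5m^{p-1/2}$.
\end{corollary}
\begin{IEEEproof}
The case $p=2$ is Theorem~\ref{Order} with $\mathbb{K}=\mathbb{R}$. Suppose the $f_a$ are harmonic and homogeneous of degree $p$, with $\sum_af_a^2=|x|^{2p}$. Put $\kappa=m+2p-2$. Applying the Laplacian to this identity gives $\sum_a|\nabla f_a|^2=p\kappa|x|^{2p-2}$. The polynomials
\begin{equation*}
f_{a,j}=x_jf_a-\kappa^{-1}|x|^2\,\partial_jf_a,\qquad1\le j\le m,
\end{equation*}
are harmonic of degree $p+1$. By Euler's identity,
\begin{equation*}
\sum_{a,j}f_{a,j}^2=\Big(1-\frac{2p}{\kappa}+\frac p\kappa\Big)|x|^{2p+2}.
\end{equation*}
The constant is positive, since $\kappa>p$. After rescaling we have an eigenmap of degree $p+1$ with $m$ times as many components.
\end{IEEEproof}

\subsection{Fusion frames}
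Following \cite{BaE}, a family of subspaces of $\mathbb{C}^n$ with orthogonal projections $P_a$ and weights $w_a>0$ is a \emph{tight $2$-fusion frame} if $\sum_aw_a|P_ax|^4$ is a constant multiple of $|x|^4$. We take the subspaces to have a common dimension $r$ with $0<r<n$.

\begin{corollary}\label{Fusion}
A tight $2$-fusion frame in $\mathbb{C}^n$ has at least $(n+1)(\sqrt{4n+9}-3)/2$ subspaces. For $n=4^e$ there is one with $(n+1)\sqrt n$ subspaces.
\end{corollary}
\begin{IEEEproof}
Scale the weights so that the constant is $1$. Proposition~\ref{Criterion}, applied to the matrices $\sqrt{w_a}P_a$ with $Y=I$, gives
\begin{equation*}
(r+1)\sum_aw_aP_a=(n+1)I .
\end{equation*}
Expanding the squares, we see that $\sum_aw_a\big(x^H(P_a-\frac rnI)x\big)^2$ is a constant multiple of $|x|^4$. The constant is positive because $P_a\ne\frac rnI$. The matrices $P_a-\frac rnI$ are traceless, so Theorem~\ref{Lower} applies.

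For $n=q^2$, the set $\mathcal{S}$ splits into the nonzero parts of $q^2+1$ lines $L$ over $\mathbb{F}_q$. As in Proposition~\ref{Restrict}, each line gives $q$ joint eigenspaces of dimension $q$, with projections $P_{L,\epsilon}$. Parseval's identity on $\{\pm1\}^e$ gives
\begin{equation*}
q\sum_\epsilon|P_{L,\epsilon}x|^4=|x|^4+\sum_{v\in L\setminus\{0\}}(x^H\sigma_vx)^2 .
\end{equation*}
Summing over the lines and using \eqref{identity} shows that these $q(q^2+1)$ subspaces form a tight $2$-fusion frame with equal weights.
\end{IEEEproof}

\subsection{Comparison of ranges}
Table~\ref{Table} compares the standard eigenmap of $\mathbb{C}P^{n-1}$ with the new one and with the lower bound, rounded up.

\begin{table}[htbp]
\centering
\caption{Ranges of first eigenmaps of $\mathbb{C}P^{n-1}$}
\label{Table}
\begin{tabular}{|r|r|r|r|}
\hline
$n$ & Standard & Theorem~\ref{Pauli} & Lower bound\\
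\hline
$4$ & $15$ & $5$ & $5$\\
$16$ & $255$ & $51$ & $48$\\
$64$ & $4095$ & $455$ & $432$\\
$256$ & $65535$ & $3855$ & $3745$\\
$1024$ & $1048575$ & $31775$ & $31299$\\
\hline
\end{tabular}
\end{table}

\section{Discussion}\label{Disc}
The weight criterion of \cite{PrR} turned the search for small eigenmaps into the sign condition \eqref{signs}. The solution found in this way is asymptotically optimal among all eigenmaps, whether or not they come from Pauli matrices. This settles the order of the least range for the first eigenvalue of $\mathbb{C}P^{n-1}$ and $\mathbb{H}P^{n-1}$.

The real case is not settled. For real symmetric matrices, \eqref{main} does not express the action of $\Phi$ on skew-symmetric matrices through the eigenvalues of $G$, and the proof of Theorem~\ref{Lower} does not go through. For spheres we have only the upper bound. Our maps are not isometric immersions, so the original problem of \cite{DoW} for such immersions also remains open. Finally, we do not know whether $\nu_{\mathbb{C}}(n)/n^{3/2}$ tends to $1$ along all integers.

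\section*{Appendix A}
\begin{center}
\textsc{Proof of Proposition~\ref{Sums}}
\end{center}

The computation is classical \cite{CaK}. Let $t\ne0$. Then $\sum_{a,b}\chi(tab)=q$. The norm $u\mapsto u^{q+1}$ takes each nonzero value of $\mathbb{F}_q$ exactly $q+1$ times, so
\begin{equation*}
\sum_u\chi(tu^{q+1})=1-(q+1)=-q .
\end{equation*}
Multiplying the two sums gives $\sum_v\chi(tQ(v))=-q^2$.

For $w\in V$ and $t\ne0$ we have, in characteristic $2$,
\begin{equation*}
tQ(v)+B(v,w)=tQ(v+t^{-1}w)+t^{-1}Q(w).
\end{equation*}
Using ${\bf 1}\{Q(v)=0\}=q^{-1}\sum_{t\in\mathbb{F}_q}\chi(tQ(v))$ and separating the term $t=0$, we obtain
\begin{align*}
\sum_{Q(v)=0}&\chi(B(v,w))\\
&=q^3\,{\bf 1}\{w=0\}-q\sum_{t\ne0}\chi(t^{-1}Q(w))\\
&=q^3\,{\bf 1}\{w=0\}+q-q^2\,{\bf 1}\{Q(w)=0\}.
\end{align*}
Subtract the term $v=0$, which equals $1$. For $w=0$ this gives $|\mathcal{S}|=q^3-q^2+q-1=(q-1)(q^2+1)$. For $w\ne0$ it gives the stated sum. \hfill$\blacksquare$

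\begin{thebibliography}{99}
\bibitem{EeL} J. Eells and L. Lemaire, \emph{Selected Topics in Harmonic Maps}, CBMS Regional Conference Series, vol. 50, Amer. Math. Soc., 1983.
\bibitem{DoW} M. P. do Carmo and N. R. Wallach, ``Minimal immersions of spheres into spheres,'' \emph{Ann. of Math.}, vol. 93, pp. 43--62, 1971.
\bibitem{ToD} G. Toth and G. D'Ambra, ``Parameter space for harmonic maps of constant energy density into spheres,'' \emph{Geom. Dedicata}, vol. 17, pp. 61--67, 1984.
\bibitem{Ura} H. Urakawa, ``Minimal immersions of projective spaces into spheres,'' \emph{Tsukuba J. Math.}, vol. 9, pp. 321--347, 1985.
\bibitem{GaT} H. Gauchman and G. Toth, ``Constructions of harmonic polynomial maps between spheres,'' \emph{Geom. Dedicata}, vol. 50, pp. 57--79, 1994.
\bibitem{Tot1} G. Toth, ``Universal constraints on the range of eigenmaps and spherical minimal immersions,'' \emph{Trans. Amer. Math. Soc.}, vol. 351, pp. 1423--1443, 1999.
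\bibitem{HMX} H. He, H. Ma and F. Xu, ``On eigenmaps between spheres,'' \emph{Bull. London Math. Soc.}, vol. 35, pp. 344--354, 2003.
\bibitem{Tot2} G. Toth, \emph{Finite M\"obius Groups, Minimal Immersions of Spheres, and Moduli}, Springer, 2002.
\bibitem{Woo} R. Wood, ``Polynomial maps from spheres to spheres,'' \emph{Invent. Math.}, vol. 5, pp. 163--168, 1968.
\bibitem{Yiu} P. Yiu, ``Quadratic forms between spheres and the non-existence of sums of squares formulae,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol. 100, pp. 493--504, 1986.
\bibitem{Hru} P. Hrube\v{s}, ``A subquadratic upper bound on sum-of-squares composition formulas,'' in \emph{Proc. Computational Complexity Conference}, 2024.
\bibitem{PrR} N. Lakshmi Prasad and B. Sundar Rajan, ``Fast-group-decodable STBCs via codes over GF(4),'' arXiv preprint, Jan. 2010.
\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane, ``Quantum error correction via codes over GF(4),'' \emph{IEEE Trans. Inf. Theory}, vol. 44, pp. 1369--1387, 1998.
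\bibitem{CaK} R. Calderbank and W. M. Kantor, ``The geometry of two-weight codes,'' \emph{Bull. London Math. Soc.}, vol. 18, pp. 97--122, 1986.
\bibitem{Kel} S. Kelly, ``Constructions of intriguing sets of polar spaces from field reduction and derivation,'' \emph{Des. Codes Cryptogr.}, vol. 43, pp. 1--8, 2007.
\bibitem{BKLP} J. Bamberg, S. Kelly, M. Law and T. Penttila, ``Tight sets and $m$-ovoids of finite polar spaces,'' \emph{J. Combin. Theory Ser. A}, vol. 114, pp. 1293--1314, 2007.
\bibitem{BaE} C. Bachoc and M. Ehler, ``Tight $p$-fusion frames,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 35, pp. 1--15, 2013.
\end{thebibliography}

\end{document}
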